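\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\title{\Large\textbf{A short proof of the quantitative approximation of a logistic
Keller--Segel PDE by branching particles}}
\author{Claude}
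\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Keller--Segel PDE with logistic damping is the limit of a system of moderately
interacting particles which divide and compete locally. A rate for this convergence was
obtained by Cavallazzi, Richard and Toma\v{s}evi\'c. We give a short proof of their theorem.
The mollified empirical measure is compared with all the small translates of the solution at
once, so that no regularity estimate is needed on either object. The noise is estimated one
Fourier mode at a time, with the scalar Burkholder--Davis--Gundy inequality. The argument
also removes the Bessel regularity assumption on the initial configuration and gives
convergence in the uniform norm at positive times. Apart from the initial error, it yields
the rate $N^{-\frac{1}{2(d+1)}}$ with no loss in the exponent.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60K35, 60H30, 35K55, 35Q70.

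\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Keller and Segel~\cite{KS} modelled a population of cells which diffuse and climb the
gradient of a chemical that they produce. When the cells also divide and compete for space,
the parabolic-elliptic version of their model becomes
\begin{equation}\label{eq:PDE}
\partial_t u_t=\Delta u_t-\chi\nabla\cdot(u_t\,K*u_t)+\nu u_t-\mu u_t^2
\qquad\text{on }\R^d,\ d\ge2 .
\end{equation}
Here $\chi>0$, $\mu,\nu\ge0$, and $K(x)=-x/(d\,|B(0,1)|\,|x|^d)$, so that
$\nabla\cdot K=-\delta_0$. Attraction may cause blow-up. Tello and Winkler~\cite{TW} showed
on bounded domains that the quadratic damping prevents it when $\mu>\frac{d-2}{d}\chi$.

\medskip

The derivation of such equations from particles with a mollified interaction goes back to
Oelschl\"ager~\cite{O85,O89} and, for chemotaxis, to Stevens~\cite{Stevens}. Flandoli,
Leimbach and Olivera~\cite{FLO} studied the mollified empirical measure of proliferating
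particles through its mild equation. Olivera, Richard and Toma\v{s}evi\'c~\cite{ORT} obtained
rates by this approach for singular kernels, without branching. It has since been developed
for kinetic systems by Hao et al.~\cite{HJMRZ}, and uniformly in time for confined particles
with kernels in $L^k$, $k>d$, by Cazacu, Richard and Toma\v{s}evi\'c~\cite{CazRT}. These last
two works rely on regularity estimates for the limit equation, and their particles do not
branch.

The result that concerns us is the main theorem of Cavallazzi, Richard and
Toma\v{s}evi\'c~\cite[Theorem~2]{CRT}, which combines the Coulomb kernel with births and local
competition. It gives a rate in $L^1\cap L^r$ for the convergence of
$u^N=\theta^N*\mu^N$ to $u$, where $\mu^N$ is the empirical measure and $\theta^N$ is a
mollifier of range $N^{-\alpha}$. The difficulty is that the drift and the death rate are
evaluated at the particles, while the PDE evaluates them at a nearby point. In~\cite{CRT} the
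discrepancy is controlled by H\"older bounds on $K*u^N$ and on $u^N$ itself. These require
Calder\'on--Zygmund theory and \emph{a priori} estimates in Bessel spaces, which rest in turn
on Hilbert-valued inequalities for the Brownian and Poisson stochastic convolutions.

\medskip

We keep the mild formulation and replace these estimates by two arguments.

\emph{The first one concerns the error that is measured.} We work with
\[
D_t=\sup_{|h|\le N^{-\alpha}}\big\|u^N_t-u_t(\cdot+h)\big\|_{L^1\cap L^\infty}.
\]
By its definition, $D_t$ controls the difference between the coefficients felt by a particle
and those of the PDE at any point within distance $N^{-\alpha}$. Since the translates of $u$
also solve~\eqref{eq:PDE}, this quantity satisfies a closed linear Gr\"onwall inequality.

\emph{The second one concerns the noise}, which must now be estimated in
$L^1\cap L^\infty$. Each of its Fourier modes is the value of a scalar martingale of size
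$N^{-1/2}$, and the mollifier retains a volume $N^{\alpha d}$ of frequencies. The resulting
bound $N^{\alpha d-1/2}$ is crude. However, the condition on $\alpha$ in~\cite{CRT} says
precisely that it is below the regularisation error allowed there. We obtain
\[
\sup_{t\le T}\big\|\|u^N_t-u_t\|_{L^1\cap L^r}\big\|_{L^m_\Omega}
\lesssim\big\|\|u^N_0-u_0\|_{L^1\cap L^r}\big\|_{L^m_\Omega}+N^{-\alpha}+N^{\alpha d-\frac12},
\]
which contains the theorem of~\cite{CRT}.

Several ingredients have precedents. Comparing a solution with its own translates is the
classical method of difference quotients. A Fourier representation of the stochastic
convolution is used for kinetic mean field systems by Bellingeri and Coppini~\cite{BeCo}, who
build on the mild approach of Bechtold and Coppini~\cite{BC}. Polynomial weights serve to
reach the $L^1$ norm in~\cite{CRT}. Domination by a pure birth system is standard, see
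\emph{e.g.}~\cite{FH}. No result of these papers is used in our proofs.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} contains the definitions and the statements. The convergence result,
Theorem~\ref{th:conv}, is proven in Section~\ref{sec:particles}. For completeness,
Section~\ref{sec:PDE} gives a brief proof of the well-posedness result of~\cite{CRT}. The
proof of Theorem~\ref{th:conv} does not depend on that section.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notations and standard properties}

\begin{itemize}[leftmargin=*]
\item We set $\|f\|_{L^1\cap L^p}=\|f\|_{L^1}+\|f\|_{L^p}$ and abbreviate
$\|f\|_*=\|f\|_{L^1\cap L^\infty}$. Thus $\|f\|_{L^1\cap L^p}\le2\|f\|_*$. The norm of
$L^m(\Omega)$ is written $\|\cdot\|_{L^m_\Omega}$.
\item Translations are denoted by $\tau_hf=f(\cdot+h)$, and the Fourier transform by
$\widehat f(\eta)=\int e^{-\ii\eta\cdot x}f(x)\,\dd x$.
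\item For a finite signed measure $\pi$, the Kantorovich--Rubinstein norm $\|\pi\|_0$ is the
supremum of $\langle\pi,\phi\rangle$ over $1$-Lipschitz functions with $|\phi|\le1$.
\item For a source $G=(G',G'')$ defined on $[0,T]\times\R^d$ with values in $\R^d\times\R$, we
write
\[
\II_t(G)\coloneqq\int_0^t\big(e^{(t-s)\Delta}G''_s-\nabla\cdot e^{(t-s)\Delta}G'_s\big)\,\dd s .
\]
\item Constants $C$, and those implicit in $\lesssim$, may depend on the fixed data,
including $T$. They never depend on $N$ or on $t\in[0,T]$.
\end{itemize}

The heat semigroup is a contraction of every $L^p$. By Young's inequality,
\begin{equation}\label{eq:heat}
\|\nabla^ne^{t\Delta}f\|_{L^q}\lesssim t^{-\frac n2-\frac d2(\frac1p-\frac1q)}\|f\|_{L^p},
\qquad n\in\{0,1\},\quad 1\le p\le q\le\infty .
\end{equation}
Consequently, for $t\in(0,T]$ and $r\in[d,\infty]$,
\begin{gather}
\|e^{t\Delta}f\|_*\lesssim t^{-\frac12}\|f\|_{L^1\cap L^r},\qquad
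\|e^{t\Delta}(f-\tau_hf)\|_*\lesssim t^{-\frac12}|h|\,\|f\|_*,\label{eq:init}\\
\|\II_t(G)\|_*\lesssim\int_0^t(t-s)^{-\frac12}\|G_s\|_*\,\dd s .\label{eq:Duhamel}
\end{gather}
The kernel $K$ is bounded outside the unit ball, and belongs to $L^{q'}$ inside it when $q>d$
and $q'$ is the conjugate exponent. Hence
\begin{equation}\label{eq:K}
\sup_x|K*f(x)|\lesssim\|f\|_{L^1\cap L^q},\qquad q\in(d,\infty].
\end{equation}

We use the Burkholder--Davis--Gundy (BDG) inequality in its scalar form
\cite[Theorem~26.12]{Kal}: if $M$ is a c\`adl\`ag local martingale with $M_0=0$ and $m\ge1$,
then $\|M_t\|_{L^m_\Omega}\le C_m\|[M]_t^{1/2}\|_{L^m_\Omega}$. For complex $M$, it holds with
$[M]=[\operatorname{Re}M]+[\operatorname{Im}M]$. We also need the following form of
Gr\"onwall's lemma.

\begin{lemma}\label{lem:Gronwall}
Let $a,b\ge0$. If a bounded measurable function $f\ge0$ satisfies
$f(t)\le at^{-1/2}+b\int_0^t(t-s)^{-1/2}f(s)\,\dd s$ on $(0,T]$, then
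$f(t)\le C_{b,T}\,a\,t^{-1/2}$ on $(0,T]$.
\end{lemma}

\begin{proof}
Substitute the inequality into itself. As $\int_0^t(t-s)^{-1/2}s^{-1/2}\,\dd s=\pi$, this gives
$f(t)\le at^{-1/2}+\pi ab+\pi b^2\int_0^tf$. The usual Gr\"onwall lemma, applied to
$t\mapsto\int_0^tf$, bounds the last integral by $C_{b,T}\,a$.
\end{proof}

\subsection{Well-posedness of the PDE}

Throughout, $u_0\in L^1\cap L^\infty$ is a probability density.

\begin{definition}[Mild solution]
A mild solution of~\eqref{eq:PDE} on $[0,T]$ is a function
$u\in\mathcal C([0,T];L^1)\cap L^\infty([0,T];L^\infty)$ such that, for all $t\in[0,T]$,
\begin{equation}\label{eq:mild}
u_t=e^{t\Delta}u_0+\II_t\big(\chi u\,K*u,\ \nu u-\mu u^2\big).
\end{equation}
\end{definition}

For $t>0$ the right-hand side is continuous in $x$, by dominated convergence, and we always
take this version of $u_t$. By~\eqref{eq:K}, the following threshold is finite:
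\[
A_T\coloneqq\sup_{t\le T}\|u_t\|_{L^\infty}+\sup_{t\le T}\|K*u_t\|_{L^\infty}.
\]

\begin{theorem}[{\cite[Theorem~1]{CRT}}]\label{th:PDE}
\begin{enumerate}[label=(\alph*)]
\item There is $T^*\in(0,\infty]$ such that~\eqref{eq:PDE} has a unique mild solution on
$[0,T]$ for each $T<T^*$, and such that $\sup_{t<T^*}\|u_t\|_*=\infty$ if $T^*<\infty$.
\item If $\mu>\frac{d-2}{d}\chi$, then $T^*=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Definition of the branching particle system}

The system is that of~\cite{CRT}. Let $\theta$ be a smooth probability density supported in
the unit ball. For $\alpha>0$, put
\[
\delta\coloneqq N^{-\alpha},\qquad\theta^N\coloneqq\delta^{-d}\theta(\cdot/\delta).
\]
For $A>0$, let $F_A:\R^d\to\R^d$ be bounded, Lipschitz, and equal to the identity on
$[-A,A]^d$.

The set of labels is $\Lambda^N=\bigcup_{n\ge0}\{1,\dots,N\}\times\{1,2\}^n$, where $n$ is the
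generation. A filtered probability space carries three independent sources of randomness:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $\mathcal F_0$-measurable positions $\xi^1,\dots,\xi^N$, each with law $u_0$ and with
arbitrary dependence;
\item independent $(\mathcal F_t)$-Brownian motions $(B^k)_{k\in\Lambda^N}$ in $\R^d$;
\item an $(\mathcal F_t)$-Poisson measure $\NN$ on $\R_+\times\Lambda^N\times\R_+$, whose
intensity is the product of the Lebesgue, counting and Lebesgue measures.
\end{itemize}
Let $I_t$ be the set of labels alive at time $t$, with $I_0=\{1,\dots,N\}$ and $X^i_0=\xi^i$.
Set
\[
\mu^N_t\coloneqq\frac1N\sum_{k\in I_t}\delta_{X^k_t},\qquad u^N_t\coloneqq\theta^N*\mu^N_t .
\]
While it is alive, particle $k$ moves according to
\begin{equation}\label{eq:SDE}
\dd X^k_t=\chi F_A\big(K*u^N_t(X^k_t)\big)\,\dd t+\sqrt2\,\dd B^k_t .
\end{equation}
At an atom $(s,k,\rho)$ of $\NN$ with $k\in I_{s-}$, the particle \emph{divides} if
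$\rho<\nu$: it is replaced by $(k,1)$ and $(k,2)$, at the same position. It \emph{dies} if
$\nu\le\rho<\nu+\mu\,(u^N_{s-}(X^k_{s-})\wedge A)$. Otherwise nothing happens.

Between two events,~\eqref{eq:SDE} is a finite system with Lipschitz coefficients, so the
process can be constructed event by event. Let $J$ be the set of labels which appear during
$[0,T]$. If a label $k$ of generation $n$ belongs to $J$, its $n$ ancestors have divided at
times $t_1<\dots<t_n\le T$. These times are atoms of $n$ prescribed independent Poisson
processes of rate $\nu$. The expected number of such ordered $n$-tuples is $(\nu T)^n/n!$,
whence
\begin{equation}\label{eq:born}
\PP(k\in J)\le\frac{(\nu T)^n}{n!}.
\end{equation}
In particular $\E\operatorname{Card}(J)\le Ne^{2\nu T}$, and the events do not accumulate.

\subsection{Quantitative approximation of the PDE}

\begin{theorem}\label{th:conv}
Assume that $u_0$ has finite moments of all orders. Let $u$ be a mild solution
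of~\eqref{eq:PDE} on $[0,T]$, and let $A\ge A_T$, $\alpha>0$, $r\in[d,\infty]$ and $m\ge1$. Set
\[
\EE_N\coloneqq\big\|\|u^N_0-u_0\|_{L^1\cap L^r}\big\|_{L^m_\Omega}+N^{-\alpha}+N^{\alpha d-\frac12}.
\]
There is $C>0$ such that, for all $N\ge1$,
\[
\sup_{t\in[0,T]}\big\|\|u^N_t-u_t\|_{L^1\cap L^r}\big\|_{L^m_\Omega}\le C\,\EE_N
\qquad\text{and}\qquad
\sup_{t\in(0,T]}\sqrt t\,\big\|\|u^N_t-u_t\|_{L^\infty}\big\|_{L^m_\Omega}\le C\,\EE_N .
\]
\end{theorem}

The next statement contains the main theorem of~\cite{CRT}, together with its corollary on the
empirical measure.

\begin{corollary}\label{cor}
Let $T<T^*$, $A\ge A_T$, $r\in(d,\infty)$, $\gamma\in[\frac dr,1)$ and
$0<\alpha<\frac1{2(d+\gamma-d/r)}$. Assume that
$\sup_N\E[\langle\mu^N_0,|\cdot|^\kappa\rangle^m]<\infty$ for all $\kappa\ge2$ and $m\ge1$, and
define
\[
\varrho\coloneqq\min\Big\{\alpha\Big(\gamma-\frac dr\Big),\
\frac12-\alpha d\Big(1-\frac1r\Big)\Big\}.
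\]
For each $m\ge1$ there is $C>0$ such that, for all $N\ge1$,
\[
\sup_{t\in[0,T]}\big\|\,\|u^N_t-u_t\|_{L^1\cap L^r}+\|\mu^N_t-u_t\|_0\,\big\|_{L^m_\Omega}
\le C\Big(\big\|\|u^N_0-u_0\|_{L^1\cap L^r}\big\|_{L^m_\Omega}+N^{-\varrho}\Big).
\]
\end{corollary}

\begin{remark}[On the assumptions and the rate]
In~\cite{CRT} the rate is $N^{-\varrho+\varepsilon}$ for any $\varepsilon>0$, and the moments of
a Bessel norm of $u^N_0$ are also assumed to be bounded uniformly in $N$. In
Theorem~\ref{th:conv}, the choice $\alpha=\frac1{2(d+1)}$ makes both powers of $N$ equal to
$N^{-\frac1{2(d+1)}}$, whatever the value of $r$. We do not claim that this rate is optimal.
\end{remark}

\section{Well-posedness of the PDE: Proof of Theorem~\ref{th:PDE}}\label{sec:PDE}

The $L^p$ estimate below is that of Tello and Winkler~\cite{TW}. The passage to $L^\infty$ is a
usual semigroup argument in chemotaxis, see \emph{e.g.}~\cite{BBTW}.

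\medskip
\noindent\textbf{Step 1: Local solutions.}
By~\eqref{eq:K}, the map $f\mapsto(\chi f\,K*f,\nu f-\mu f^2)$ is Lipschitz on bounded subsets of
$L^1\cap L^\infty$. By~\eqref{eq:Duhamel}, the right-hand side of~\eqref{eq:mild} is therefore a
contraction of the ball $\{\sup_{t\le T}\|u_t\|_*\le\|u_0\|_*+1\}$ of the solution space, for a
time $T$ depending only on an upper bound for $\|u_0\|_*$. Uniqueness follows from
Lemma~\ref{lem:Gronwall} with $a=0$. Restarting the equation gives~(a).

\medskip
\noindent\textbf{Step 2: Integral bounds.}
For $T<T^*$, the function $u$ solves the heat equation with datum in $L^2$ and source in
$L^2(0,T;H^{-1})$. Hence $u\in L^2(0,T;H^1)$ and $\partial_tu\in L^2(0,T;H^{-1})$. For a convex
$\Phi\in\mathcal C^2(\R)$ with $\Phi(0)=\Phi'(0)=0$, we may thus test the equation with
$\Phi'(u)$. The diffusion term is nonpositive. With $\Psi(z)=z\Phi'(z)-\Phi(z)$ we have
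$\Psi(u_s)\in W^{1,1}$ for a.e.\ $s$, and the drift term equals
$\chi\int\nabla\Psi(u)\cdot K*u=\chi\int u\Psi(u)$. Therefore
\begin{equation}\label{eq:Phi}
\int\Phi(u_t)\le\int\Phi(u_0)
+\int_0^t\!\!\int\Big((\chi-\mu)u^2\Phi'(u)-\chi u\Phi(u)+\nu u\Phi'(u)\Big).
\end{equation}
As $\sup_{t\le T}\|u_t\|_*<\infty$, this extends to convex $\Phi\in\mathcal C^1$ with
$\Phi(0)=\Phi'(0)=0$, by locally uniform approximation of $\Phi'$.

For $\Phi(z)=(z^-)^2$ the last integrand is at most $C\Phi(u)$, so $u\ge0$ by Gr\"onwall's
lemma. Integrating~\eqref{eq:mild} in space then gives $\|u_t\|_{L^1}\le e^{\nu t}$. Under the
assumption of~(b), we can choose $p\in(\frac d2,d)$ with $(\chi-\mu)p\le\chi$. For
$\Phi(z)=|z|^p$ the last integrand in~\eqref{eq:Phi} is at most $\nu pu^p$, so
$\|u_t\|_{L^p}\le e^{\nu t}\|u_0\|_{L^p}$.

\medskip
\noindent\textbf{Step 3: Uniform bound.}
Suppose that $T^*<\infty$. Fix $q\in(d,2p)$, and for $T<T^*$ let
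$L=1+\sup_{t\le T}\|u_t\|_{L^\infty}$. With constants independent of $T$, Step~2, interpolation
and~\eqref{eq:K} give, for $t\le T$,
\[
\|u_t\|_{L^q}\lesssim L^{1-p/q},\qquad\|u_t\,K*u_t\|_{L^q}\lesssim L^{2-2p/q}.
\]
Moreover $\nu u-\mu u^2\le\nu^2/(4\mu)$. Since $u\ge0$,~\eqref{eq:mild} and~\eqref{eq:heat} yield
\[
L\lesssim1+L^{2-2p/q}\int_0^{T^*}s^{-\frac12-\frac d{2q}}\,\dd s .
\]
The integral is finite and $2-2p/q<1$. So $L$ is bounded independently of $T$, which
contradicts~(a). \qed

\section{Convergence of the particle system to the PDE}\label{sec:particles}

We work under the assumptions of Theorem~\ref{th:conv}. The drift and the growth rate are
gathered in a single coefficient with values in $\R^d\times\R$:
\[
\Gamma[f]\coloneqq\big(\chi F_A(K*f),\ \nu-\mu\,(f\wedge A)\big).
\]
The map $\Gamma$ commutes with translations. For continuous $f,g\in L^1\cap L^\infty$, we have
by~\eqref{eq:K}
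\begin{equation}\label{eq:Gamma}
\sup_x|\Gamma[f](x)|\lesssim1\quad\text{if }f\ge0,\qquad
\sup_x|\Gamma[f](x)-\Gamma[g](x)|\lesssim\|f-g\|_* .
\end{equation}
Since $A\ge A_T$, the cutoffs do not act on $u$. Thus, for every $h\in\R^d$,
\begin{equation}\label{eq:translates}
\tau_hu_t=e^{t\Delta}\tau_hu_0+\II_t\big(\Gamma[\tau_hu]\,\tau_hu\big).
\end{equation}

\subsection{Equation for the empirical measure}

For a smooth complex function $\phi$ on $[0,t]\times\R^d$, define pathwise
\begin{equation}\label{eq:M}
M_t(\phi)\coloneqq\langle\mu^N_t,\phi_t\rangle-\langle\mu^N_0,\phi_0\rangle
-\int_0^t\big\langle\mu^N_s,\ \partial_s\phi_s+\Delta\phi_s
+\Gamma[u^N_s]\cdot(\nabla\phi_s,\phi_s)\big\rangle\,\dd s .
\end{equation}
A division of $k$ at time $s$ adds $\phi_s(X^k_{s-})/N$ to $\langle\mu^N_s,\phi_s\rangle$, and a
death removes the same amount. Applying It\^o's formula between events and compensating these
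jumps, we get
\[
M_t(\phi)=\frac{\sqrt2}N\sum_{k\in\Lambda^N}\int_0^t\1_{\{k\in I_s\}}\nabla\phi_s(X^k_s)\cdot\dd B^k_s
+\frac1N\int_{(0,t]\times\Lambda^N\times\R_+}\sigma(s,k,\rho)\,\phi_s(X^k_{s-})\,
\widetilde\NN(\dd s,\dd k,\dd\rho).
\]
Here $\widetilde\NN$ is the compensated measure, and the predictable function $\sigma$ equals $1$
for a division, $-1$ for a death, and $0$ otherwise. So $(M_s(\phi))_{s\le t}$ is a local
martingale, localised by stopping when the population or the positions become large.

For $k\in J$, let $S_k\coloneqq1+\sup\{|X^k_s|:\ s\le T,\ k\in I_s\}$. The Brownian motions are
independent, and each label causes at most one jump. Hence, almost surely,
\begin{equation}\label{eq:bracket}
[M(\phi)]_t\le\frac1{N^2}\sum_{k\in J}\Big(2\int_0^t\sup_{|y|\le S_k}|\nabla\phi_s(y)|^2\,\dd s
+\sup_{s\le t,\ |y|\le S_k}|\phi_s(y)|^2\Big).
\end{equation}

We \emph{define} the stochastic convolution $Z^N_t$, pathwise, as the remainder in the mild
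equation
\begin{equation}\label{eq:mildN}
u^N_t=e^{t\Delta}u^N_0+\II_t\big(\theta^N*(\Gamma[u^N]\,\mu^N)\big)+Z^N_t .
\end{equation}
It belongs to $L^1\cap L^\infty$ by~\eqref{eq:Duhamel}. For fixed $t$, let
$\phi^\eta_s(y)\coloneqq e^{-(t-s)|\eta|^2-\ii\eta\cdot y}$. Then
$\partial_s\phi^\eta+\Delta\phi^\eta=0$ and $\nabla\phi^\eta=-\ii\eta\phi^\eta$. Taking the
Fourier transform of~\eqref{eq:mildN} and comparing with~\eqref{eq:M}, we find
\begin{equation}\label{eq:Fourier}
\widehat{Z^N_t}(\eta)=\widehat\theta(\delta\eta)\,M_t(\phi^\eta),\qquad\eta\in\R^d .
\end{equation}

\subsection{Control of the population}

One random variable controls both the number of particles and their positions:
\[
W\coloneqq\frac1N\sum_{k\in J}S_k^{2d+2}\ \ge\ \sup_{t\le T}\,\langle\mu^N_t,1\rangle .
\]

\begin{lemma}\label{lem:W}
We have $\sup_N\|W\|_{L^m_\Omega}<\infty$.
\end{lemma}

\begin{proof}
Let $k$ be a label of generation $n$, with ancestral line $k^0,\dots,k^n=k$. The drift
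in~\eqref{eq:SDE} is bounded, so on $\{k\in J\}$,
\[
S_k\le R_k\coloneqq C+|\xi^{k^0}|+2\sqrt2\sum_{j=0}^n\sup_{s\le T}|B^{k^j}_s| .
\]
Since $u_0$ has all its moments, $\|R_k\|_{L^q_\Omega}\le C_q(n+1)$ for every $q<\infty$. There
are $N2^n$ labels of generation $n$. By the Minkowski and Cauchy--Schwarz inequalities
and~\eqref{eq:born},
\[
\|W\|_{L^m_\Omega}\le\frac1N\sum_{k\in\Lambda^N}\PP(k\in J)^{\frac1{2m}}
\big\|R_k^{2d+2}\big\|_{L^{2m}_\Omega}
\lesssim\sum_{n\ge0}2^n(n+1)^{2d+2}\Big(\frac{(\nu T)^n}{n!}\Big)^{\frac1{2m}}<\infty .
\qedhere
\]
\end{proof}

\subsection{Estimate on the stochastic convolution}

\begin{proposition}\label{prop:Z}
For all $t\in[0,T]$, we have
$\big\|\|Z^N_t\|_*\big\|_{L^m_\Omega}\lesssim N^{-\frac12}\delta^{-d}$.
\end{proposition}

\begin{proof}
Let $a$ be a multi-index with $|a|\le d+1$. For $0\le\ell\le T$, scaling gives
$|\partial^a_\eta e^{-\ell|\eta|^2}|\lesssim e^{-\ell|\eta|^2/2}$. By the Leibniz rule,
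\[
|\partial^a_\eta\phi^\eta_s(y)|\lesssim(1+|y|)^{d+1},\qquad
|\nabla_y\partial^a_\eta\phi^\eta_s(y)|
\lesssim(1+|y|)^{d+1}(1+|\eta|)\,e^{-(t-s)|\eta|^2/2}.
\]
Since $\int_0^t(1+|\eta|)^2e^{-(t-s)|\eta|^2}\dd s\le2(T+1)$, the bound~\eqref{eq:bracket} gives
$[M(\partial^a_\eta\phi^\eta)]_t\lesssim W/N$, uniformly in $\eta$. Now~\eqref{eq:M} involves only
finitely many bounded trajectories, so $\partial^a_\eta M_t(\phi^\eta)=M_t(\partial^a_\eta\phi^\eta)$
pathwise. The BDG inequality and Lemma~\ref{lem:W} yield
\begin{equation}\label{eq:mode}
\sup_{\eta\in\R^d}\big\|\partial^a_\eta M_t(\phi^\eta)\big\|_{L^m_\Omega}\lesssim N^{-\frac12}.
\end{equation}
As $(1+|x|)^{-d-1}$ is integrable, Fourier inversion gives
\[
\|Z^N_t\|_*\lesssim\sum_{|a|\le d+1}\|x^aZ^N_t\|_{L^\infty}
\lesssim\sum_{|a|\le d+1}\int_{\R^d}\big|\partial^a\widehat{Z^N_t}(\eta)\big|\,\dd\eta .
\]
Apply the Leibniz rule to~\eqref{eq:Fourier}, then Minkowski's inequality and~\eqref{eq:mode}.
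Since $\widehat\theta$ is a Schwartz function and $\delta\le1$, we obtain
\[
\big\|\|Z^N_t\|_*\big\|_{L^m_\Omega}
\lesssim N^{-\frac12}\sum_{|b|\le d+1}\delta^{|b|}\int_{\R^d}
\big|(\partial^b\widehat\theta)(\delta\eta)\big|\,\dd\eta
\lesssim N^{-\frac12}\delta^{-d}.\qedhere
\]
\end{proof}

\subsection{Convergence of the mollified empirical measure: Proof of Theorem~\ref{th:conv}}

Define
\[
D_t\coloneqq\sup_{|h|\le\delta}\|u^N_t-\tau_hu_t\|_* .
\]
Since $u^N_t\in\mathcal C^\infty_c$, the quantity
$\|u^N_t-\tau_hu_t\|_*=\|\tau_{-h}u^N_t-u_t\|_*$ is continuous in $h$, so $D$ is measurable. Also
$D_t\lesssim1+\delta^{-d}W$. For fixed $N$, the function $f(t)\coloneqq\|D_t\|_{L^m_\Omega}$ is
therefore bounded on $[0,T]$.

\medskip
\noindent\textbf{Step 1: Comparison of the sources.}
Fix $s\in(0,T]$ and $|h|\le\delta$, and put $w=\tau_hu_s$. We claim that
\begin{equation}\label{eq:key}
\big\|\theta^N*(\Gamma[u^N_s]\,\mu^N_s)-\Gamma[w]\,w\big\|_*\lesssim D_s .
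\end{equation}
For $|z|\le\delta$, the triangle inequality and the translation invariance of the norm give
\begin{equation}\label{eq:3D}
\|\tau_zu^N_s-w\|_*\le\|\tau_zu^N_s-u_s\|_*+\|u_s-u^N_s\|_*+\|u^N_s-w\|_*\le3D_s .
\end{equation}
Because $\theta^N$ is nonnegative and supported in $B(0,\delta)$, we can write
\[
\theta^N*(\Gamma[u^N_s]\,\mu^N_s)(x)
=\frac1N\sum_{k\in I_s}\theta^N(x-X^k_s)\,\Gamma[u^N_s](X^k_s)
=\overline\Gamma(x)\,u^N_s(x),
\]
where $\overline\Gamma(x)$ is a convex combination of values
$\Gamma[u^N_s](x+z)=\Gamma[\tau_zu^N_s](x)$ with $|z|\le\delta$. (If $u^N_s(x)=0$, take
$\overline\Gamma(x)=\Gamma[u^N_s](x)$.) By~\eqref{eq:Gamma} and~\eqref{eq:3D}, we have
$|\overline\Gamma|\lesssim1$ and $|\overline\Gamma-\Gamma[w]|\lesssim D_s$ everywhere. Hence
\[
\big|\overline\Gamma\,u^N_s-\Gamma[w]\,w\big|
\le|\overline\Gamma|\,|u^N_s-w|+\big|\overline\Gamma-\Gamma[w]\big|\,|w|
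\lesssim|u^N_s-w|+D_s\,|w| .
\]
This proves~\eqref{eq:key}, since $\|u^N_s-w\|_*\le D_s$ and $\|w\|_*=\|u_s\|_*\lesssim1$.

\medskip
\noindent\textbf{Step 2: Gr\"onwall's argument.}
Subtract~\eqref{eq:translates} from~\eqref{eq:mildN}. By~\eqref{eq:Duhamel} and~\eqref{eq:key}, for
all $|h|\le\delta$,
\begin{equation}\label{eq:diff}
\big\|u^N_t-\tau_hu_t-e^{t\Delta}(u^N_0-\tau_hu_0)\big\|_*
\lesssim\int_0^t\frac{D_s}{\sqrt{t-s}}\,\dd s+\|Z^N_t\|_* .
\end{equation}
Writing $u^N_0-\tau_hu_0=(u^N_0-u_0)+(u_0-\tau_hu_0)$ and using~\eqref{eq:init}, we get
\[
\big\|e^{t\Delta}(u^N_0-\tau_hu_0)\big\|_*
\lesssim t^{-\frac12}\big(\|u^N_0-u_0\|_{L^1\cap L^r}+\delta\big).
\]
Take the supremum over $h$, and then the $L^m_\Omega$ norm. With Proposition~\ref{prop:Z}, this gives
\[
f(t)\lesssim\frac{\EE_N}{\sqrt t}+\int_0^t\frac{f(s)}{\sqrt{t-s}}\,\dd s .
\]
By Lemma~\ref{lem:Gronwall}, $f(t)\lesssim\EE_N/\sqrt t$. This contains the $L^\infty$ estimate of
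the theorem.

Finally, take $h=0$ in~\eqref{eq:diff}. Since $e^{t\Delta}$ is a contraction of $L^1\cap L^r$,
\[
\big\|\|u^N_t-u_t\|_{L^1\cap L^r}\big\|_{L^m_\Omega}
\lesssim\EE_N+\EE_N\int_0^t\frac{\dd s}{\sqrt{s(t-s)}}=(1+\pi)\,\EE_N .
\]
The proof of Theorem~\ref{th:conv} is complete. \qed

\subsection{Convergence of the empirical measure: Proof of Corollary~\ref{cor}}

Each $\xi^i$ has law $u_0$, so
$\int|x|^\kappa u_0(x)\,\dd x=\E\langle\mu^N_0,|\cdot|^\kappa\rangle<\infty$ for all $\kappa\ge2$.
Theorem~\ref{th:conv} therefore applies. Since $\gamma-\frac dr<1$ and
$\alpha(d+\gamma-\frac dr)<\frac12$, we have
\[
\varrho\le\alpha\Big(\gamma-\frac dr\Big)<\min\Big\{\alpha,\ \frac12-\alpha d\Big\}.
\]
Thus $N^{-\alpha}+N^{\alpha d-1/2}\le2N^{-\varrho}$, which gives the bound in $L^1\cap L^r$.

Mollification moves mass by a distance at most $\delta$, so
$\|\mu^N_t-u^N_t\|_0\le\delta\langle\mu^N_t,1\rangle\le\delta W$. Hence
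$\|\mu^N_t-u_t\|_0\le N^{-\alpha}W+\|u^N_t-u_t\|_{L^1}$, and Lemma~\ref{lem:W} concludes the proof.
\qed

\end{document}
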